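\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Assh}{Assh}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\scl}[1]{{#1}^{\mathrm{cl}_s}}
\newcommand{\wsc}[1]{{#1}^{\mathrm{w.cl}_s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Existence of $s$-Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor's $s$-multiplicity is built from the limit of the normalized lengths of $M/(I^{\ceil{sq}}+J^{[q]})M$ as $q$ runs over the powers of the characteristic. We give a short proof that this limit exists for every local ring of prime characteristic and every finitely generated module. The proof rests on one inequality, whose error term is a difference of two values of the Hilbert-Samuel function of $I$. Together with the existence of Hilbert-Kunz multiplicity, the inequality gives the theorem at once. A second argument from the same inequality does not assume even that. We also obtain brief proofs of continuity in $s$, the Associativity Formula, and the connection with $s$-closure.
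\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main existence theorem of \cite{Tay18}, which produces a continuous family of multiplicities joining the Hilbert-Samuel multiplicity to the Hilbert-Kunz multiplicity. The theorem concerns the colengths of the ideals $I^{\ceil{sq}}+J^{[q]}$. We compare these ideals with Frobenius powers of a single ideal, and observe that the error in the comparison can only grow if $J$ is discarded. Without $J$, the error is controlled by the Hilbert-Samuel polynomial.

In what follows $(R,\m)$ is a noetherian local ring of dimension $d$ and characteristic $p>0$, $M$ is a finitely generated $R$-module, and $\lambda$ denotes length. The letters $q$ and $Q$ stand for powers of $p$, and $I^{[q]}$ is the ideal generated by the $q$th powers of the elements of $I$. We need two classical limits.

\begin{definition}\label{def:classical}
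For an $\m$-primary ideal $I$, the \emph{Hilbert-Samuel} and \emph{Hilbert-Kunz multiplicities} of $M$ are
\[e(I;M)=\lim_{n\to\infty}\frac{d!\,\lambda(M/I^nM)}{n^d}\qquad\text{and}\qquad e_{HK}(I;M)=\lim_{q\to\infty}\frac{\lambda(M/I^{[q]}M)}{q^d}.\]
We omit $M$ from the notation when $M=R$.
\end{definition}

The first limit exists because $\lambda(M/I^nM)$ is eventually a polynomial of degree $\dim M$. The second exists by a theorem of Monsky \cite[Theorem 1.8]{Mon83}.

Taylor's proof \cite[Theorem 2.1]{Tay18} traps his ideals between Frobenius powers of fixed ideals and applies Monsky's theorem, and we take that strategy from him. Nearly all of his work goes into bounding the resulting error. He enlarges the residue field, passes to a minimal reduction of $I$, constructs a vector space spanning set for a quotient module, and estimates its size by an inductive count of monomials. We replace all of these steps by one surjection (Lemma \ref{lem:surjection}). What remains is essentially the estimate behind the formula $\lim_n e_{HK}(I^n)/n^d=e(I)/d!$ of Watanabe and Yoshida \cite{WY01}.

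There are other approaches. Polstra and Tucker \cite[Theorem 4.3]{PT18} and Hern\'andez and Jeffries \cite{HJ18} prove that such limits exist for general families of ideals with $L_q^{[p]}\subseteq L_{pq}$, and Das \cite{Das22} expresses them as limits of Hilbert-Kunz multiplicities. These results require $R$ to be a domain, or the nilradical of $\widehat{R}$ to have dimension less than $d$, so they do not give Taylor's theorem as it stands. Meng and Mukhopadhyay \cite{MM23} prove a more general theorem, in which only $I+J$ need be $\m$-primary. They treat $F$-finite domains by the method of Polstra and Tucker and then carry out a separate reduction to that case. Neither of our proofs reduces to domains or uses continuity in $s$.

The note is arranged as follows. Section \ref{sec:existence} contains the complete proof of the existence theorem, using only the two limits in Definition \ref{def:classical}. Section \ref{sec:direct} gives an alternative ending that does not use Monsky's theorem. In Section \ref{sec:smult} we deduce the interpolation property, continuity, and the Associativity Formula, and in Section \ref{sec:closure} we apply the same lemmas to $s$-closure.

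\section{The Existence of $h_s(I,J;M)$}\label{sec:existence}

Here is Taylor's theorem, together with an explicit estimate for the limit.

\begin{theorem}\label{thm:main}
Let $(R,\m)$ be a noetherian local ring of dimension $d$ and characteristic $p>0$. Suppose that $I$ and $J$ are $\m$-primary ideals, $M$ is a finitely generated $R$-module, and $s>0$ is real. Put $L_q=I^{\ceil{sq}}+J^{[q]}$. Then
\[h=\lim_{q\to\infty}\frac{\lambda(M/L_qM)}{q^d}\]
exists. Moreover, if $I$ is generated by $m$ elements, then for every $q$,
\[0\leq \frac{e_{HK}(L_q;M)}{q^d}-h\leq \varepsilon_q,\qquad\text{where}\quad \varepsilon_q=\frac{e(I;M)}{d!}\left(\left(\frac{\ceil{sq}+m}{q}\right)^d-s^d\right).\]
\end{theorem}

We keep this notation from now on, and write $\ell(A)=\lambda(M/AM)$ for an $\m$-primary ideal $A$. The proof uses two elementary facts. The first says that adding the same ideal to two nested ideals brings their colengths closer together.

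\begin{lemma}\label{lem:surjection}
If $A\subseteq B$ are $\m$-primary ideals and $C\subseteq\m$ is an ideal, then
\[0\leq \ell(A+C)-\ell(B+C)\leq \ell(A)-\ell(B).\]
\end{lemma}

\begin{proof}
The natural map $BM/AM\to (B+C)M/(A+C)M$ is surjective.
\end{proof}

The second is the usual pigeonhole comparison of ordinary and Frobenius powers.

\begin{lemma}\label{lem:pigeonhole}
For all $n\geq 1$ and all $Q$, we have $I^{(n+m)Q}\subseteq (I^n)^{[Q]}\subseteq I^{nQ}$.
\end{lemma}

\begin{proof}
Let $I=(f_1,\ldots,f_m)$. If $\sum a_i=(n+m)Q$, then $\sum\floor{a_i/Q}\geq n$, so $\prod f_i^{a_i}$ is a multiple of the $Q$th power of $\prod f_i^{\floor{a_i/Q}}\in I^n$. The second inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\ceil{sq}Q\geq\ceil{sqQ}$, Lemma \ref{lem:pigeonhole} gives $I^{(\ceil{sq}+m)Q}\subseteq (I^{\ceil{sq}})^{[Q]}\subseteq I^{\ceil{sqQ}}$. Adding $J^{[qQ]}$ to the last two ideals yields $L_q^{[Q]}$ and $L_{qQ}$. Hence, by Lemma \ref{lem:surjection},
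\begin{equation}\label{eq:key}
0\leq \ell\big(L_q^{[Q]}\big)-\ell(L_{qQ})\leq \ell\big(I^{(\ceil{sq}+m)Q}\big)-\ell\big(I^{\ceil{sqQ}}\big).
\end{equation}
Fix $q$, divide by $(qQ)^d$, and let $Q\to\infty$. By Definition \ref{def:classical}, the term $\ell(L_q^{[Q]})/(qQ)^d$ tends to $u_q=e_{HK}(L_q;M)/q^d$ and the right side tends to $\varepsilon_q$. Therefore
\[u_q-\varepsilon_q\leq\liminf_{Q\to\infty}\frac{\ell(L_Q)}{Q^d}\leq\limsup_{Q\to\infty}\frac{\ell(L_Q)}{Q^d}\leq u_q.\]
This holds for every $q$, and $\varepsilon_q\to 0$ as $q\to\infty$. So the limit exists and lies in $[u_q-\varepsilon_q,u_q]$.
\end{proof}

\begin{definition}
As in \cite{Tay18}, we denote the limit in Theorem \ref{thm:main} by $h_s(I,J;M)$. We omit $M$ when $M=R$, and abbreviate $h_s(I,I)$ to $h_s(I)$.
\end{definition}

\section{Existence Without Monsky's Theorem}\label{sec:direct}

The proof above, like Taylor's, quotes the existence of Hilbert-Kunz multiplicity. This can be avoided by reading \eqref{eq:key} the other way, with $Q$ fixed and $q\to\infty$. The only outside results needed are then the Hilbert-Samuel polynomial and the Cohen structure theorems. The next proposition follows the standard argument of Hilbert-Kunz theory, including the use of Frobenius to remove nilpotents; see \cite{Mon83}, \cite[Section 3]{Hun13}, and \cite[Theorem 3.2]{PT18}. We write $F_*N$ for the module $N$ with scalars acting through the Frobenius map.

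\begin{proposition}\label{prop:twist}
There is a power $Q$ of $p$ such that $\ell(L_q^{[Q]})/q^d$ converges as $q\to\infty$.
\end{proposition}

\begin{proof}
Write $\widehat{R}=k[[X_1,\ldots,X_t]]/\mathfrak{a}$. The ring $\overline{k}[[X_1,\ldots,X_t]]/(\mathfrak{a})$ is flat over $R$ and its maximal ideal is generated by $\m$, so base change to it preserves $d$ and all lengths. We may thus assume that $R$ is complete with perfect residue field $k$. Then $F_*$ preserves finite generation and length.

Let $\n$ be the nilradical of $R$, choose $Q=p^c$ with $\n^{[Q]}=0$, and put $N=F^c_*M$. Then $N$ and $F_*N$ are modules over $R/\n$, whose total ring of fractions $K$ is a finite product of fields $K_i$. Each $K_i$ is finite over the fraction field of a power series ring over $k$ in $d_i\leq d$ variables, so $[K_i:K_i^p]=p^{d_i}$. Since $F_*$ commutes with localization, $\dim_{K_i}(F_*N\otimes K_i)=p^{d_i}\dim_{K_i}(N\otimes K_i)$. Hence $(N\otimes K)^{\oplus p^d}$ maps onto $F_*N\otimes K$. Clearing denominators gives an exact sequence
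\[N^{\oplus p^d}\to F_*N\to T\to 0\]
with $T\otimes K=0$. In particular $T=0$ or $\dim T<d$, so there is a constant $C$ with $\lambda(T/I^{\ceil{sq}}T)\leq Cq^{d-1}$ for all $q$.

Put $b_q=\lambda(N/L_qN)=\ell(L_q^{[Q]})$. Using $L_q^{[p]}\subseteq L_{pq}$, and then tensoring the sequence with $R/L_q$, we get
\[b_{pq}\leq\lambda\big(N/L_q^{[p]}N\big)=\lambda(F_*N/L_qF_*N)\leq p^db_q+\lambda(T/L_qT)\leq p^db_q+Cq^{d-1}.\]
Thus the nonnegative sequence $b_q/q^d+2C/q$ is nonincreasing, and so $b_q/q^d$ converges.
\end{proof}

\begin{proof}[Second proof of the existence of $h$]
Take $Q$ as in Proposition \ref{prop:twist}. The two exponents on the right of \eqref{eq:key} are $sqQ+O(1)$ as $q\to\infty$, so that side is $o(q^d)$ by the definition of $e(I;M)$. Hence $\ell(L_{qQ})/q^d$ has the same limit as $\ell(L_q^{[Q]})/q^d$.
\end{proof}

When $I=J$ and $s\geq m+1$, Lemma \ref{lem:pigeonhole} gives $L_q=J^{[q]}$. So this argument also proves the existence of $e_{HK}(J;M)$.

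\section{$s$-Multiplicity}\label{sec:smult}

We now recover the basic properties established in \cite[Sections 2 and 3]{Tay18}.

\begin{proposition}\label{prop:properties}
The function $s\mapsto h_s(I,J;M)$ has the following properties.
\begin{enumerate}[(i)]
\item If $0<s\leq t$, then $0\leq h_t(I,J;M)-h_s(I,J;M)\leq e(I;M)(t^d-s^d)/d!$.
\item It equals $e(I;M)s^d/d!$ for small $s$ and $e_{HK}(J;M)$ for large $s$.
\item It is Lipschitz continuous on $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:surjection} with $A=I^{\ceil{tq}}$, $B=I^{\ceil{sq}}$ and $C=J^{[q]}$, divide by $q^d$, and let $q\to\infty$.

(ii) Choose $q_0$ and $v$ with $J^{[q_0]}\subseteq I$ and $I^v\subseteq J$. If $s\leq 1/q_0$ and $q\geq q_0$, then $J^{[q]}\subseteq I^{q/q_0}\subseteq I^{\ceil{sq}}$, so $L_q=I^{\ceil{sq}}$. If $s\geq v+m$, then $I^{\ceil{sq}}\subseteq (I^v)^{[q]}\subseteq J^{[q]}$ by Lemma \ref{lem:pigeonhole}, so $L_q=J^{[q]}$.

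(iii) The function is Lipschitz on $(0,v+m]$ by (i), and it is constant on $[v+m,\infty)$.
\end{proof}

Let $\mathcal{H}_s(d)$ be the value of $h_s$ on the maximal ideal of $k[[x_1,\ldots,x_d]]$. The monomials outside $L_q$ have exponents $a_i<q$ with $\sum a_i<sq$, so $\mathcal{H}_s(d)$ is the volume of $\{z\in[0,1]^d\mid \sum z_i\leq s\}$. It is positive, equals $s^d/d!$ for $s\leq 1$, and equals $1$ for $s\geq d$.

\begin{definition}[Taylor]
The \emph{$s$-multiplicity} is the quotient $e_s(I,J;M)=h_s(I,J;M)/\mathcal{H}_s(d)$. We abbreviate it in the same way as $h_s$.
\end{definition}

\begin{corollary}
The function $s\mapsto e_s(I,J;M)$ is Lipschitz continuous. It equals $e(I;M)$ for small $s$ and $e_{HK}(J;M)$ for large $s$.
\end{corollary}

\begin{proof}
The values come from Proposition \ref{prop:properties}(ii). In particular the function is constant on some interval $(0,\delta]$. On $[\delta,\infty)$ it is a quotient of bounded Lipschitz functions with denominator at least $\mathcal{H}_\delta(d)>0$.
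\end{proof}

\begin{corollary}[The Associativity Formula]
Let $\Assh R$ be the set of primes $\p$ with $\dim R/\p=d$. Then
\[e_s(I,J;M)=\sum_{\p\in\Assh R}e_s\big(I(R/\p),J(R/\p)\big)\,\lambda_{R_\p}(M_\p),\]
where the multiplicities on the right are computed in the rings $R/\p$. In particular, $e_s(I,J;-)$ is additive on short exact sequences.
\end{corollary}

\begin{proof}
The corresponding formula for Hilbert-Kunz multiplicity \cite[Theorem 3.14]{Hun13} gives
\[e_{HK}(L_q;M)=\sum_{\p\in\Assh R}e_{HK}\big(L_q(R/\p)\big)\,\lambda_{R_\p}(M_\p).\]
Divide by $q^d\,\mathcal{H}_s(d)$ and let $q\to\infty$, using the estimate of Theorem \ref{thm:main} over $R$ and over each $R/\p$.
\end{proof}

\section{$s$-Closure}\label{sec:closure}

The same two lemmas reduce Taylor's numerical criterion for $s$-closure to the known criterion for tight closure. In this section $M=R$, $s\geq 1$, and $L_q=I^{\ceil{sq}}+I^{[q]}$. Let $R^\circ$ be the set of elements of $R$ lying in no minimal prime.

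\begin{definition}[Taylor]
The \emph{weak $s$-closure} $\wsc{I}$ is the ideal of those $x\in R$ for which some $c\in R^\circ$ satisfies $cx^q\in L_q$ for all large $q$. The \emph{$s$-closure} $\scl{I}$ is obtained by repeating this operation until it stabilizes.
\end{definition}

We use two results of Hochster and Huneke about a complete local domain $R$ of characteristic $p$. First, if $B\subseteq B'$ are $\m$-primary and $e_{HK}(B)=e_{HK}(B')$, then $B'$ lies in the tight closure $B^*$ \cite[Theorem 8.17]{HH90}. Second, there is a test element, that is, a nonzero $c\in R$ with $cB^*\subseteq B$ for every ideal $B$ \cite[Theorem 6.1]{HH94}.

The following theorem is proved in \cite[Section 4]{Tay18}, where $R$ is also assumed $F$-finite for the converse; see \cite{Tay20} for extensions. Our proof of the first assertion is Taylor's.

\begin{theorem}
Let $I\subseteq J$ be $\m$-primary ideals. If $J\subseteq\scl{I}$, then $e_s(I)=e_s(J)$. If $R$ is a complete domain, the converse holds and $\scl{I}=\wsc{I}$.
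\end{theorem}

\begin{proof}
Let $x\in\wsc{I}$, with $c$ as in the definition, and put $I'=I+(x)$. Since $cx^q\in I^q$ for large $q$, the element $x$ is integral over $I$, and so $e(I)=e(I')$ \cite[Section 6.8 and Proposition 11.2.1]{HS06}. Lemma \ref{lem:surjection}, applied to $I^{\ceil{sq}}\subseteq (I')^{\ceil{sq}}$ and $C=(I')^{[q]}$, now gives $h_s(I,I')=h_s(I')$. For large $q$ the module $(L_q+(x^q))/L_q$ is a quotient of $R/((c)+I^{\ceil{sq}})$, which has length $o(q^d)$. Hence $h_s(I)=h_s(I,I')=h_s(I')$. Adjoining elements one at a time, we get $h_s(I)=h_s(\scl{I})$. The first assertion follows because $h_s$ does not increase when the ideal grows.

Now let $R$ be a complete domain, which we may assume is not a field. Suppose that $h_s(I)=h_s(J)$ and $x\in J$. Since $L_q+(x^q)\subseteq J^{\ceil{sq}}+J^{[q]}$, we have $\ell(L_q)-\ell(L_q+(x^q))=o(q^d)$. Fix $q$ with $\floor{sq}>m$ and put $B=I^{\floor{sq}-m}+I^{[q]}$. Lemma \ref{lem:pigeonhole} gives $L_{qQ}\subseteq B^{[Q]}$, so Lemma \ref{lem:surjection} with $C=(x^{qQ})$ gives
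\[0\leq \ell\big(B^{[Q]}\big)-\ell\big(B^{[Q]}+(x^{qQ})\big)\leq\ell(L_{qQ})-\ell\big(L_{qQ}+(x^{qQ})\big)=o(Q^d).\]
Thus $e_{HK}(B)=e_{HK}(B+(x^q))$, and so $x^q\in B^*$. If $c$ is a test element and $0\neq c'\in I^{m+1}$, then $cc'x^q\in c'B\subseteq L_q$. Neither $c$ nor $c'$ depends on $q$, so $x\in\wsc{I}$. Therefore $J\subseteq\wsc{I}\subseteq\scl{I}$. Taking $J=\scl{I}$ proves the last assertion.
\end{proof}

\end{document}
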